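\documentclass[aps,prd,notitlepage,nofootinbib]{revtex4-1}
\usepackage{amsmath,amssymb}
\usepackage{algorithm}
\usepackage{hyperref}

\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\bd}{\mathbf{d}}
\newcommand{\ez}{\mathbf{e}_z}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}

\begin{document}

\title{Covert Quantum Networks Beyond the Square-Root Law}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that inertial two-level detectors coupled to a massless scalar field can be maximally entangled at a constant rate, at any separation, while the field ends arbitrarily close to the Minkowski vacuum. The protocol is solved exactly and needs no background noise, secret key, classical side channel, distillation, or reset of the field. It uses multipole couplings whose mean square grows as an arbitrarily small power of the running time $T$. For bounded mean square we determine the optimal yield among all couplings through commuting currents: laboratories of radius $R$ at distance $L\ge 3R$ can share $(T/L)\exp[-(1+o(1))\sqrt{\ln(L/2R)\ln(T/L)}\,]$ covert Bell pairs, and no more. Both yields exceed the $\sqrt T$ scaling of covert entanglement generation over noisy bosonic channels. As applications, we obtain covert teleportation, graph states, and blind quantum computation, with explicit bounds on the probability of detection.
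\end{abstract}

\maketitle

\section{Introduction}

Encryption protects the content of network traffic, but an observer can still tell that the traffic exists. Covert communication aims to deny the observer, a warden called Willie, even this much. The usual strategy is to hide signals in noise, and it obeys a square-root law: the amount of data that can be hidden in a time $T$ grows like $\sqrt T$ \cite{BGT,Bash}. The same question arises for a quantum internet \cite{Kimble}, whose basic task is to distribute entanglement. Anderson et al.\ \cite{Anderson} showed that covert entanglement generation over a lossy thermal bosonic channel also obeys the square-root law. Their protocol uses a secret key, and the optimal coefficient vanishes with the noise. Positive covert rates are known for special channels on which nontrivial inputs reproduce Willie's idle output \cite{Zivari}.

Br\'adler, Siopsis, and Wozniakowski \cite{CQI}, building on \cite{Absolutely}, proposed to dispense with noise by coupling inertial detectors to the Minkowski vacuum. They computed perturbatively the small entanglement acquired by two null-separated detectors, amplified it by repetition, and distilled Bell pairs. Their scheme resets the field to the vacuum after each round and assumes a separate covert classical channel. Moreover, it comes with no bound on Willie's detection probability, and its detectors do radiate.\footnote{The Hamiltonian of \cite{CQI} conserves the parity of the total number of detector and field excitations. In the notation of that paper, the first round therefore leaves an odd number of field quanta with probability $a_2+b_2=2\lambda^2\mathcal J_1+O(\lambda^4)$. A counter registers these quanta with no false alarms.} Later optimizations have increased the harvested entanglement by orders of magnitude \cite{Morote}, but do not address covertness.

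Here we give a protocol for the same field and vacuum that is provably covert and needs neither the reset nor the classical channel. Each detector couples to the field through a multipole of order $\ell$, and the near field mediates a controlled-Z gate. In Section~\ref{Sect:Comm} we show that the radiation per gate falls exponentially in $\ell$ \emph{at fixed gate time}. Laboratories at distance $L$ then obtain $n$ Bell pairs in time $14nL$, with total error and detectability at most $\varepsilon$, for $\ell=O(\log(n/\varepsilon))$. This does not conflict with \cite{Bash,Anderson}, where the fraction of the signal lost to Willie is fixed in advance.

The price is a coupling strength that grows with $n$. In Section~\ref{Sect:Limit} we keep its mean square bounded and consider all couplings through commuting currents, with detectors of any finite dimension. For laboratories of radius $R\le L/3$, the largest number of covert Bell pairs is then
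\begin{equation}\label{law}
n^*(T)=\frac TL\,\exp\!\Big[-(1+o(1))\sqrt{\ln\frac{L}{2R}\,\ln\frac TL}\;\Big].
\end{equation}
We prove both the upper and the lower bound, including the constant in the exponent.

Several ingredients are known. Gapless detectors are exactly solvable \cite{Landulfo}. Long, weak interactions entangle them almost unitarily \cite{PMM,Perche,Gallock}, as in proposals for gravitationally induced entanglement \cite{Bose,Marletto}. That regime is our case $\ell=0$, for which our bound gives only $\sqrt T$ pairs. The balance between the near field of a multipole and its radiation was analyzed in \cite{Belenchia}, and nested switching like ours appears in \cite{Salih}. Near-perfect transmission of a qubit through the field was obtained in \cite{Simidzija} with a receiver that covers the sender's light cone, whereas our receiver is a small ball. The new results are the constant covert rate and the law \eqref{law}.

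Since the gate also carries classical bits, it supplies every non-local step of a network protocol. We use it for teleportation in Section~\ref{Sect:Tele}, and for the measurement-based computations proposed in \cite{CQI} in Section~\ref{Sect:MBQC}. Section~\ref{Sect:Concl} discusses the limitations.

\section{Covert communication}\label{Sect:Comm}

We set $\hbar=c=1$. Alice's and Bob's laboratories are balls of radius $R$ centered at $0$ and $L\ez$, with $L>2R$. A real massless scalar field $\phi$ starts in the vacuum $|0\rangle$. We work in the interaction picture and, as usual in detector models, treat the switching as an external control.

Willie knows the protocol and its schedule. When it ends he receives the entire field and may measure it in any way. This is the standard warden, who collects everything that Bob does not \cite{Bash,Anderson}. We also allow him to operate a probe while the protocol runs. The probe is an arbitrary quantum system, with arbitrary memory and feedback, coupled by
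\begin{equation}
H_W(t)=\int d^3x\,J_W(t,\bx)\,\phi(t,\bx),\qquad \int dt\,d^3x\,\|J_W(t,\bx)\|\le\Lambda .
\end{equation}
The Hermitian operator $J_W$ vanishes within a distance $D>R$ of either center, and is regular enough to generate a unitary evolution $U_W$. The standard warden has $\Lambda=0$.

Our detectors act on the field as classical sources controlled by their states. Since field commutators are numbers, the Magnus series for a real source $J(t,\bx)$ stops at second order. With $\phi(J)=\int J\phi\,d^4x$, the evolution is exactly
\begin{equation}\label{exact}
U_J=e^{i\cG(J,J)/2}\,e^{-i\phi(J)},\qquad \langle0|e^{-i\phi(J)}|0\rangle=e^{-\cN(J)/2},
\end{equation}
where, writing $r=|\bx-\by|$ and $\tilde J(\omega,\mathbf k)=\int J\,e^{i\omega t-i\mathbf k\cdot\bx}\,d^4x$,
\begin{align}
\cG(u,w)&=\int dt\,d^3x\,ds\,d^3y\;u(t,\bx)\,\frac{\delta(t-s-r)+\delta(t-s+r)}{8\pi r}\,w(s,\by),\label{G}\\
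\cN(J)&=\frac1{16\pi^3}\int_0^\infty\omega\,d\omega\int_{S^2}d\bn\;|\tilde J(\omega,\omega\bn)|^2 .\label{N}
\end{align}
The quadratic form $\cN(J)$ is the mean number of emitted quanta. We seek sources whose mutual phase $\cG$ is of order one while $\cN$ is tiny.

\subsection{The coupling}

Fix an integer $\ell\ge0$ and a time $\tau\ge2L$, and put $m=\ell+1$ and $\nu=2m/\tau$. Define
\begin{equation}
F(\bx)=c_\ell\,(|\bx|/R)^\ell P_\ell(\cos\theta)\quad(|\bx|\le R),\qquad c_\ell=\frac{(2\ell+1)(2\ell+3)}{4\pi R^3},
\end{equation}
and $F=0$ outside the ball. Here $P_\ell$ is the Legendre polynomial, and $\|F\|_2^2=c_\ell$. The spatial profiles are $F_A=F$ and $F_B(\bx)=(-1)^\ell F(\bx-L\ez)$.

Let $b$ be the convolution of $m$ uniform probability densities on $[0,\tau/m]$. It is supported on $[0,\tau]$, and for $p\le m$ its $p$th derivative is a measure of total variation at most $\nu^p$. The window functions are
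\begin{equation}
\chi_A=1_{[2\tau,3\tau]}*b,\qquad \chi_B=1_{[0,5\tau]}*b .
\end{equation}
Thus $\chi_A$ is supported on $[2\tau,4\tau]$ and has integral $\tau$, while $\chi_B$ is supported on $[0,6\tau]$ and equals $1$ on $[\tau,5\tau]$.

Each party has $n$ two-level detectors, used one at a time over a total time $T=7n\tau$:
\begin{equation}\label{H}
H(t)=g\sum_{k=A,B}\;\sum_{i=0}^{n-1}\chi_k(t-7i\tau)\,Z_{k,i}\int d^3x\,F_k(\bx)\,\phi(t,\bx).
\end{equation}
The Pauli operators $Z_{k,i}$ commute. On a joint eigenvector with eigenvalues $z_{k,i}=\pm1$, the field sees the classical source $J=J_A+J_B$, where $J_k=gX_k(t)F_k(\bx)$ and $X_k=\sum_iz_{k,i}\chi_k(t-7i\tau)$. The pulses in $X_k$ are disjoint, so Young's inequality gives
\begin{equation}\label{X}
\|X_k^{(p)}\|_\infty\le\nu^p,\qquad \|X_k^{(p)}\|_2^2\le s_k\,n\tau\,\nu^{2p}\qquad(0\le p\le m),
\end{equation}
with $s_A=1$ and $s_B=5$.

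We need a few facts about the spherical Bessel functions $j_\ell$, $y_\ell$, and $h_\ell=j_\ell+iy_\ell$ \cite[\S\S10.49, 10.54, 10.60]{DLMF}. By Poisson's integral, $(2\ell+1)!!\,j_\ell(x)/x^\ell$ is the Fourier transform of a probability density. Consequently
\begin{equation}\label{f}
f(\omega)\equiv c_\ell\int_0^R(s/R)^\ell j_\ell(\omega s)\,s^2ds=\frac{(\omega R)^\ell\,\mu(\omega)}{4\pi(2\ell-1)!!},
\end{equation}
where $\mu$ is again the Fourier transform of a probability density. The expansions of a plane wave and of a spherical wave give
\begin{align}
\int d^3x\,F(\bx)\,e^{-i\omega\bn\cdot\bx}&=4\pi(-i)^\ell P_\ell(n_z)f(\omega),\label{far}\\
\int d^3y\,F(\by)\frac{e^{i\omega r}}{4\pi r}&=i\omega\,h_\ell(\omega|\bx|)P_\ell(\cos\theta)f(\omega)\qquad(|\bx|>R),\label{near}
\end{align}
where
\begin{equation}\label{hankel}
h_\ell(x)=e^{ix}\sum_{p=0}^\ell\frac{i^{\,p-\ell-1}a_p}{x^{p+1}},\qquad a_p=\frac{(\ell+p)!}{2^pp!\,(\ell-p)!}\le\binom\ell p\ell^{\,p}.
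\end{equation}
Finally, concavity gives $\ln(2\ell-1)!!\ge\frac12\int_0^{2\ell}\ln x\,dx$, so $(2\ell-1)!!\ge(2\ell/e)^\ell$ and
\begin{equation}\label{stirling}
\frac{(\ell+1)^\ell}{(2\ell-1)!!}\le e\Big(\frac e2\Big)^\ell .
\end{equation}

\subsection{The gate and its visibility}

We first compute the phase. The kernel in \eqref{G} connects the laboratories only at time differences below $2L\le\tau$, and pulses in different slots are at least $\tau$ apart. Different slots therefore do not interact. Within a slot, the self-interactions are proportional to $z_{k,i}^2=1$ and give a global phase. Bob's window equals $1$ at every point of his laboratory that is null separated from Alice's pulse. The mutual phase is thus exactly the static one,
\begin{equation}
\cG(J_A,J_B)=g^2\tau E\sum_iz_{A,i}z_{B,i},\qquad E=\int d^3x\,d^3y\,\frac{F_A(\bx)F_B(\by)}{4\pi r}.
\end{equation}
By \eqref{near} at $\omega\to0$, Alice's potential is $R^\ell P_\ell(\cos\theta)/(4\pi|\bx|^{\ell+1})$. For any function $\varphi$ harmonic on the ball, orthogonality of spherical harmonics gives $\int F\varphi=R^\ell\partial_z^\ell\varphi(0)/\ell!$. Applying this at Bob's center,
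\begin{equation}
E=\frac1{4\pi L}\binom{2\ell}{\ell}\Big(\frac RL\Big)^{2\ell}.
\end{equation}
We choose $g^2\tau E=\pi/4$. Since $\binom{2\ell}\ell\ge4^\ell/(2\ell+1)$,
\begin{equation}\label{g}
g^2\le\pi^2(2\ell+1)\,\frac L\tau\Big(\frac L{2R}\Big)^{2\ell}.
\end{equation}
The phase in \eqref{exact} now implements $V=e^{i\pi Z_AZ_B/4}$ on each pair of detectors. This is a controlled-Z gate up to local $Z$ rotations.

Next we bound the radiation. Insert \eqref{f} and \eqref{far} into \eqref{N}, and use $|\mu|\le1$. The theorems of Cauchy--Schwarz and Plancherel give $\int_0^\infty\omega^{2\ell+1}|\tilde X|^2d\omega\le\pi\|X^{(\ell)}\|_2\|X^{(\ell+1)}\|_2$. Then \eqref{X}, \eqref{g}, and \eqref{stirling}, in this order, yield
\begin{equation}
\cN(J_k)\le\frac{g^2R^{2\ell}\,s_kn\tau\,\nu^{2\ell+1}}{4\pi(2\ell+1)[(2\ell-1)!!]^2}
\le\frac\pi2\,s_knm\,\frac L\tau\,\frac{(mL/\tau)^{2\ell}}{[(2\ell-1)!!]^2}
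\le\pi e\,s_knm\Big(\frac{eL}{2\tau}\Big)^{2\ell+1}.
\end{equation}
The radius $R$ has cancelled. Because $\sqrt\cN$ is a seminorm and $(1+\sqrt5)\sqrt{\pi e}<10$,
\begin{equation}\label{rad}
\big\|(e^{-i\phi(J)}-1)|0\rangle\big\|\le\sqrt{\cN(J)}\le10\sqrt{nm}\,\Big(\frac{eL}{2\tau}\Big)^{\ell+1/2}.
\end{equation}

It remains to include the probe. Let $U_J(\infty,t)$ be the evolution generated by the part of $J$ later than $t$. Conjugation by it shifts $\phi(t,\bx)$ by $-\phi_{\rm adv}(t,\bx)$, where
\begin{equation}
\phi_{\rm adv}(t,\bx)=\int d^3y\,\frac{J(t+r,\by)}{4\pi r}.
\end{equation}
Hence the joint evolution under $H+H_W$ is $U_W'U_J$, where $U_W'$ is $U_W$ with $\phi$ replaced by $\phi-\phi_{\rm adv}$. Duhamel's formula gives $\|U_W'-U_W\|\le\Lambda\sup|\phi_{\rm adv}|$, with the supremum taken over the support of the probe.

In \eqref{f}, \eqref{near}, and \eqref{hankel}, each power of $\omega$ acts as a time derivative of $X_k$, while $\mu(\omega)e^{i\omega|\bx|}$ acts as an average and a shift in time. By \eqref{X}, the contribution of one laboratory to $|\phi_{\rm adv}|$ at distance at least $D$ is therefore at most
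\begin{equation}\label{probe}
\frac{gR^\ell}{4\pi(2\ell-1)!!}\sum_{p=0}^\ell\frac{a_p\,\nu^{\ell-p}}{D^{p+1}}
\le\frac{gR^\ell(\nu+\ell/D)^\ell}{4\pi D\,(2\ell-1)!!}
\le\frac{e\sqrt m}{4D}\Big(\frac{eL}{2\tau}+\frac{eL}{4D}\Big)^\ell .
\end{equation}
The last step uses \eqref{stirling} and $g\le\pi\sqrt m\,(L/2R)^\ell$.

The bounds \eqref{rad} and \eqref{probe} are uniform in the signs $z_{k,i}$, and different signs label orthogonal subspaces preserved by the evolution. We have thus proved our first result. \emph{Let $U$ be the evolution generated by $H+H_W$. There is a phase $\vartheta$ such that, for every unit vector $\psi$ of the detectors, the probe, and any ancillas,}
\begin{equation}\label{main}
\big\|\big(U-e^{i\vartheta}\,V^{\otimes n}\otimes U_W\big)\,|\psi\rangle|0\rangle\big\|
\le\varepsilon_n\equiv\sqrt{\ell+1}\,\Big[10\sqrt n\,\Big(\frac{eL}{2\tau}\Big)^{\ell+1/2}+\frac{2\Lambda}D\Big(\frac{eL}{2\tau}+\frac{eL}{4D}\Big)^{\ell}\Big].
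\end{equation}

\subsection{Covert Bell pairs at a constant rate}

Equation \eqref{main} gives reliability and covertness together. Detectors prepared in $|+\rangle$ end within trace distance $\varepsilon_n$ of $n$ maximally entangled pairs. Under $V^{\otimes n}\otimes U_W$, the field and the probe end in exactly the state they would have if Alice and Bob were idle. With equal priors, Willie's error probability is therefore at least $(1-\varepsilon_n)/2$.

Against the standard warden, take $\tau=2L$. One pair is produced every $14L$, and $\varepsilon_n=10\sqrt{n(\ell+1)}\,(e/4)^{\ell+1/2}$. This falls below any given $\varepsilon$ for $\ell=O(\log(n/\varepsilon))$. Against a probe that comes as close to either party as they are to each other, take $D=L$ and $\tau=8L$. Since $5e/16<0.85$,
\begin{equation}\label{simple}
\varepsilon_n\le\sqrt{\ell+1}\,\big(5\sqrt n+2\Lambda/L\big)\,0.85^{\,\ell}.
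\end{equation}
Some limit on $\Lambda$ is unavoidable, because a copy of Bob's detector placed at $-L\ez$ couples to Alice just as Bob does. Equation \eqref{simple} shows that a successful probe must be exponentially strong in $\ell$.

We say that a protocol has \emph{power} $\cP$ if each party's source satisfies $\int J_k^2\,d^4x\le\cP T$. This is the analog of the input constraint of information theory. By \eqref{X} and \eqref{g}, our protocol has power
\begin{equation}\label{power}
g^2c_\ell\le\frac{\pi(2\ell+1)^2(2\ell+3)}{4R^3}\,\frac L\tau\Big(\frac L{2R}\Big)^{2\ell}.
\end{equation}
Put $\kappa=\ln(L/2R)$ and $\lambda=\ln(T/L)$. Given $\eta>0$, choose $\ell=\lceil\eta\lambda/4\kappa\rceil$ and the constant $\tau=2Le^{4\kappa/\eta}$. For $\Lambda=0$ we get $\varepsilon_n^2=O(\lambda L/T)$ at power $O(\lambda^3e^{\eta\lambda/2})$. \emph{For every $\eta>0$, power $O(T^\eta)$ thus suffices for a positive covert rate with vanishing error.}

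Thermal noise is not needed, but it does little harm. At inverse temperature $\beta$, the left side of \eqref{rad}, evaluated on a purification, is at most $\langle\phi(J)^2\rangle^{1/2}$. This inserts $\coth(\beta\omega/2)\le1+2/(\beta\omega)$ into \eqref{N}. By \eqref{X}, the first term of $\varepsilon_n$ is multiplied by at most $\sqrt{1+\tau/\beta}$, so the rate remains positive.

\section{Covert Communication at Bounded Power}\label{Sect:Limit}

We now fix the power and prove \eqref{law} for the standard warden. Assume $L\ge3R$, use units with $L=1$, and write
\begin{equation}
\rho=2R\le\tfrac23,\qquad\kappa=\ln(1/\rho),\qquad\lambda=\ln T,\qquad\sigma=\sqrt{\kappa\lambda}.
\end{equation}

We allow any coupling through commuting currents,
\begin{equation}\label{class}
H(t)=\sum_{a,b}|a,b\rangle\langle a,b|\int d^3x\,\big[J_a(t,\bx)+J'_b(t,\bx)\big]\phi(t,\bx).
\end{equation}
Here $|a\rangle$ and $|b\rangle$ are orthonormal bases of Alice's and Bob's systems, of arbitrary finite dimension. The sources $J_a$ and $J_b'$ are arbitrary real functions, supported in the respective laboratories during $[0,T]$, with $\|J_a\|_2^2,\|J'_b\|_2^2\le\cP T$. The parties start in a separable state. Afterwards they may apply any protocol $\mathcal L$ of local operations and classical communication, and we grant that Willie does not see this communication.

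Let $\Phi_n$ denote $n$ Bell pairs. Fix $\cP>0$ and $0<\delta<1/5$. We define $n^*(T)$ as the largest $n$ for which the final state $\varrho$ of the output qubits and the field can satisfy
\begin{equation}\label{success}
\langle\Phi_n,0|\varrho|\Phi_n,0\rangle\ge1-\delta .
\end{equation}
This holds whenever the pairs have fidelity at least $1-\delta/2$ and the field is within trace distance $\delta/2$ of the vacuum. All asymptotic statements below refer to $T\to\infty$, uniformly over protocols.

\subsection{Achievability}

In \eqref{H}, choose $\ell=\lceil\sigma/2\kappa\rceil$, $\tau=\ell^4\rho^{-2\ell}$, and $n=\lfloor T/7\tau\rfloor$. The power \eqref{power} is $O(1/\ell)$, which is eventually below $\cP$. For $\ell\ge2$ we have $(e/2\tau)^{2\ell}\le e^{-4\kappa\ell^2}\le1/T$, so $\varepsilon_n^2=O(\ell/\tau^2)\to0$. Since $\tau=e^{(1+o(1))\sigma}$,
\begin{equation}\label{lower}
n^*(T)\ge Te^{-(1+o(1))\sigma}.
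\end{equation}
No classical communication is used.

\subsection{Converse}

The plan is to bound the entanglement by a norm of the matrix of mutual phases, and then to split the phases by frequency. Low frequencies have few degrees of freedom. At the other frequencies, sources that hardly radiate also hardly interact.

\emph{Reduction to the phases.} We use the factorization norm familiar from communication complexity \cite{LS},
\begin{equation}
\gamma_2(\Gamma)=\inf\Big\{\max_a\|x_a\|\,\max_b\|y_b\|\;:\;\Gamma_{ab}=\sum_ix_a(i)\,y_b(i)\Big\}.
\end{equation}
Taking tensor products of the vectors shows that $\gamma_2$ is submultiplicative under entrywise products. Summing the exponential series then gives $\ln\gamma_2(e^{i\Gamma_{ab}})\le\gamma_2(\Gamma_{ab})$. Suppose a real bilinear form obeys $|\mathcal K(u,w)|\le K|u|\,|w|$ for seminorms that come from inner products. By the Riesz representation theorem,
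\begin{equation}\label{bilinear}
\ln\gamma_2\big(e^{i\mathcal K(u_a,w_b)}\big)\le K\max_a|u_a|\,\max_b|w_b| .
\end{equation}

For a vector $v$ of the two laboratories, let $q(v)=\langle\Phi_n|\mathcal L(|v\rangle\langle v|)|\Phi_n\rangle^{1/2}$. This is a seminorm with $q(v)\le\|v\|$. A separable state has fidelity at most $2^{-n}$ with $\Phi_n$, so $q(x\otimes y)\le2^{-n/2}\|x\|\|y\|$. For $\|\psi\|,\|\psi'\|\le1$, the triangle and Cauchy--Schwarz inequalities give
\begin{equation}\label{q}
q\Big(\sum_{a,b}\psi_a\psi_b'\,\Gamma_{ab}|a,b\rangle\Big)\le2^{-n/2}\gamma_2(\Gamma).
\end{equation}

Now suppose \eqref{success} holds. By linearity we may take the initial state to be a pure product $\psi\otimes\psi'$. The component of the evolved state with the field in the vacuum is
\begin{equation}
v=\sum_{a,b}\psi_a\psi_b'\,\Gamma_{ab}|a,b\rangle,\qquad\Gamma_{ab}=e^{i\cG(J_a+J_b',\,J_a+J_b')/2}\,e^{-\cN(J_a+J_b')/2},
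\end{equation}
and $\|v\|^2\ge q(v)^2\ge1-\delta$. Hence the mean of $1-e^{-\cN(J_a+J_b')}$ under the distribution $|\psi_a|^2|\psi_b'|^2$ is at most $\delta$.

Pick $b_0$ for which the mean over $a$ is at most $\delta$, and let $\mathcal A=\{a:\cN(J_a+J'_{b_0})\le1\}$. By Markov's inequality, its complement has probability at most $\delta/(1-e^{-1})\le2\delta$. Define $\mathcal B$ in the same way with the roles exchanged. Restricting $v$ to $\mathcal A\times\mathcal B$ changes it by at most $2\sqrt\delta$ in norm. The restricted vector therefore has $q\ge\sqrt{1-\delta}-2\sqrt\delta$, a positive constant.

Fix $a_1\in\mathcal A$ and $b_1\in\mathcal B$. For $a\in\mathcal A$ and $b\in\mathcal B$, put $u_a=J_a-J_{a_1}$ and $w_b=J'_b-J'_{b_1}$. Then
\begin{equation}\label{uw}
\|u_a\|_2^2,\ \|w_b\|_2^2\le4\cP T,\qquad\cN(u_a),\ \cN(w_b)\le4 .
\end{equation}
The phase of $\Gamma_{ab}$ is $\cG(u_a,w_b)$ plus terms that depend on one index only, and those do not affect $\gamma_2$. Its modulus has $\gamma_2\le1$, being the expectation of $e^{i\zeta(J_a)}e^{i\zeta(J_b')}$ for a centered Gaussian linear functional $\zeta$ with variance $\cN$. From \eqref{q} we conclude that
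\begin{equation}\label{reduce}
n\le2\log_2\gamma_2\big(e^{i\cG(u_a,w_b)}\big)+O(1).
\end{equation}

With $\hat u(\omega,\bx)=\int u\,e^{i\omega t}dt$, Eq.~\eqref{G} reads
\begin{equation}\label{freq}
\cG(u,w)=\frac1\pi\,\mathrm{Re}\int_0^\infty d\omega\int d^3x\,d^3y\;\hat u(\omega,\bx)^*\,\frac{\cos\omega r}{4\pi r}\,\hat w(\omega,\by).
\end{equation}
Fix $0<\xi<1$, and split this integral at $\omega_0=e^{-\xi\sigma}$ and $\omega_2=e^{\omega_1}$, where $\omega_1=\lambda^{2/3}$. By submultiplicativity, the contributions of the three ranges to $\ln\gamma_2$ can be bounded separately.

\emph{High frequencies, $\omega\ge\omega_2$.} Let $1_A$ and $1_B$ restrict to the laboratories. The operator $\sin(t|\nabla|)/|\nabla|$ has kernel $\delta(t-r)/4\pi r$, and $1/3\le r\le5/3$ between the laboratories. The spatial operator in \eqref{freq} is therefore
\begin{equation}
\int_0^2dt\,\cos\omega t\;1_A\frac{\sin t|\nabla|}{|\nabla|}1_B=-\frac1\omega\int_0^2dt\,\sin\omega t\;1_A\cos(t|\nabla|)\,1_B ,
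\end{equation}
which has norm at most $2/\omega$. By Plancherel's theorem, \eqref{bilinear}, and \eqref{uw}, this range contributes $O(T/\omega_2)=O(\omega_0T)$.

\emph{Intermediate frequencies, $\omega_0<\omega<\omega_2$.} We express the interaction through the radiation patterns, using the decomposition behind the fast multipole method \cite{FMM}. Let $\bd=\bx-\by+\ez$, so that $|\bd|\le\rho$. Gegenbauer's addition theorem and the plane-wave expansion \cite[\S10.60]{DLMF} state that
\begin{align}
\frac{\cos\omega r}{4\pi r}&=-\frac\omega{4\pi}\sum_{l=0}^\infty(2l+1)\,y_l(\omega)\,j_l(\omega|\bd|)P_l(d_z/|\bd|),\label{geg}\\
j_l(\omega|\bd|)P_l(d_z/|\bd|)&=\frac1{4\pi i^{\,l}}\int_{S^2}d\bn\;e^{i\omega\bn\cdot\bd}P_l(n_z).\label{pw}
\end{align}
Cut the series at an order $N(\omega)$, and put $S(\omega)=\sum_{l\le N}(2l+1)|y_l(\omega)|$. By \eqref{pw}, the terms with $l\le N$ contribute to \eqref{freq} an integral of $\tilde u(\omega,\omega\bn)^*\,\tilde w(\omega,\omega\bn)$ over $\omega$ and $\bn$, with a weight of modulus at most $\omega S(\omega)/16\pi^3$. Comparing with \eqref{N}, this part of the form is bounded by
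\begin{equation}\label{head}
\sup_\omega S(\omega)\,\sqrt{\cN(u)\,\cN(w)} .
\end{equation}

We choose $N$ so that $S\le T^{\xi^2+o(1)}$ and the tail of \eqref{geg} is $O(\omega_0)$. We use three bounds:
\begin{equation}\label{bessel}
|j_l(x)|\le\frac{x^l}{(2l+1)!!},\qquad
|y_l(x)|\le\frac{(2l-1)!!\,e^x}{x^{l+1}},\qquad
|y_l(x)|\le\frac{\sqrt{l+1}}x\max\Big(1,\frac{l+\frac12}x\Big)^{l}.
\end{equation}
The first follows from Poisson's integral. The second follows from \eqref{hankel}, since $a_{l-p}\le(2l-1)!!/p!$. The third follows from the identity \cite[\S10.49]{DLMF}
\begin{equation}
x^2|h_l(x)|^2=\sum_{p=0}^l4^{-p}\binom{2p}p\frac{(l+p)!}{(l-p)!}\,x^{-2p},
\end{equation}
whose $p$th coefficient is at most $(l+\frac12)^{2p}$.

For $\omega\le\omega_1$, take $N=\lceil(\xi\sigma+\omega)/\kappa\rceil$. By the first two bounds, the $l$th term of \eqref{geg} is at most $e^\omega\rho^l/4\pi$, so the tail is $O(e^\omega\rho^N)=O(\omega_0)$. Also
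\begin{equation}
S(\omega)\le(N+1)(2N+1)!!\,e^{\omega}\,\max(1,1/\omega)^{N+1}.
\end{equation}
Since $N=O(\lambda^{2/3})$, all factors but the last are $T^{o(1)}$. The last exceeds $1$ only for $\omega<1$. There $N=\xi\sigma/\kappa+O(1)$, so it is at most $\exp[\xi^2\sigma^2/\kappa+O(\sigma)]=T^{\xi^2+o(1)}$.

For $\omega>\omega_1$, take $N=\lfloor\omega-\frac12\rfloor$. The third bound gives $S=O(\omega_2^{3/2})=T^{o(1)}$. For $l>N$, the first and third bounds together with \eqref{stirling} show that the $l$th term of \eqref{geg} is at most $\sqrt{l+1}\,(e\rho/2)^l$. Because $e\rho/2\le e/3<1$, the tail is $O(e^{-c\omega_1})$ for some $c>0$, and this is $O(\omega_0)$.

The tail thus defines a form bounded by $O(\omega_0)\|u\|_2\|w\|_2$. Applying \eqref{bilinear} and \eqref{uw} to it and to \eqref{head}, the intermediate range contributes $O(\omega_0T)+T^{\xi^2+o(1)}=O(\omega_0T)$.

\emph{Low frequencies, $\omega\le\omega_0$.} This part, $\cG_0$, has the bounded kernel
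\begin{equation}
K(t,\bx;s,\by)=\frac1\pi\int_0^{\omega_0}d\omega\,\cos\omega(t-s)\,\frac{\cos\omega r}{4\pi r}.
\end{equation}
Its Hilbert--Schmidt norm on the two coupling regions is $O(T)$. We show that it is close to a kernel of low rank. Let $M=\lceil5\lambda\rceil$, and write $\omega=k/T+\omega'$ with $k$ an integer and $0\le\omega'<1/T$. On $[0,T]$, the function $e^{i\omega't}$ differs from its Taylor polynomial of degree $M-1$ by at most $1/M!$.

For the spatial factor, put $\bx=z\mathbf e$ with $\mathbf e$ a real unit vector and $z$ complex. Both roots of $r^2=z^2-2z\,\mathbf e\cdot\by+|\by|^2$ have modulus $|\by|\ge2R$. On the disk $|z|\le3R/2$ we thus have $R/2\le|r|\le2$, and $\cos(\omega r)/r$ is analytic and uniformly bounded. By Cauchy's estimates, its Taylor polynomial of degree $M-1$ in $\bx$ has error $O((2/3)^M)=O(T^{-2})$ on Alice's ball.

For each $(s,\by)$, the kernel $K$ is therefore uniformly within $O(T^{-2})$ of the real space spanned by $t^p\bx^\alpha\cos(kt/T)$ and $t^p\bx^\alpha\sin(kt/T)$, with $p,|\alpha|<M$ and $0\le k\le\omega_0T$. This space has dimension $\Delta\le2(\omega_0T+1)M^4$. Let $\Pi$ be the orthogonal projection onto it in $L^2$ of Alice's coupling region. Then $|\cG_0((1-\Pi)u,w)|\le O(T^{-1})\|u\|_2\|w\|_2$.

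The ball of radius $2\sqrt{\cP T}$ in the range of $\Pi$ has a $T^{-2}$-net with $Q\le(1+4T^2\sqrt{\cP T})^\Delta$ points. Let $u_a^\circ$ be a net point nearest to $\Pi u_a$, and write
\begin{equation}
\cG_0(u_a,w_b)=\cG_0(u_a^\circ,w_b)+\cG_0(\Pi u_a-u_a^\circ,w_b)+\cG_0((1-\Pi)u_a,w_b).
\end{equation}
By \eqref{bilinear}, the last two terms contribute $O(1)$. The matrix $e^{i\cG_0(u_a^\circ,w_b)}$ has entries of modulus one and at most $Q$ distinct rows. Taking $x_a$ to be the basis vector that labels the row shows that its $\gamma_2$ is at most $\sqrt Q$. The low frequencies thus contribute $O(\Delta\lambda)=O(\omega_0T\lambda^5)$.

Adding the three ranges in \eqref{reduce} gives $n^*(T)=O(\lambda^5Te^{-\xi\sigma})$ for every fixed $\xi<1$. Together with \eqref{lower}, this proves our second result. \emph{For $L\ge3R$, $\cP>0$, and $0<\delta<1/5$, the optimal number of covert Bell pairs over the protocols \eqref{class} is given by \eqref{law}.} In particular, a positive rate within this class requires unbounded power.

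\section{Covert Quantum Teleportation}\label{Sect:Tele}

Teleportation \cite{Bennett} needs classical messages as well as entanglement, and our gate provides both. To send a bit $s$, Alice prepares $|s\rangle$ and Bob prepares $|+\rangle$. After one controlled-Z gate Bob holds $Z^s|+\rangle$, from which he reads $s$. To send a qubit $|\psi\rangle$, they use the one-bit teleportation of Zhou, Leung, and Chuang \cite{Zhou}. They apply the gate to $|\psi\rangle|+\rangle$, and Alice measures in the $X$ basis with outcome $s$. Bob is left with $X^s\mathsf H|\psi\rangle$, where $\mathsf H$ is the Hadamard gate, and a second gate delivers $s$.

These protocols place other operations between the gates, so we must check that covertness survives composition. Consider any network protocol with a fixed schedule of $n$ remote controlled-Z gates, one per slot, and arbitrary local operations between slots. Represent its measurements by unitaries. Let $\Psi_i$ be the final state when the first $i$ gates are ideal and the rest use \eqref{H}.

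After slot $i$, the evolutions leading to $\Psi_{i-1}$ and $\Psi_i$ are the same unitary. Before that slot, neither couples the nodes to the field. Thus \eqref{main}, with one gate and the probe stopped at the end of the slot, bounds their distance by $\varepsilon_1$, up to a global phase. Summing over $i$, the real and ideal runs differ by at most $n\varepsilon_1$. The field is never reset.

Let $L$ now denote the longest link, let the probe stay a distance $L$ from the center of every node, and take $\tau=8L$. The bound \eqref{main} only improves on shorter links, so \eqref{simple} applies to every gate. \emph{The protocol runs in time $56nL$ plus the time of its local operations, and its total error and detectability are at most}
\begin{equation}\label{network}
n\sqrt{\ell+1}\,(5+2\Lambda/L)\,0.85^{\,\ell}.
\end{equation}

Adaptive protocols also beat the square-root law at bounded power. For two nodes and $\Lambda=0$, repeat the derivation of \eqref{lower} with $\ell=\lceil\sigma/(\sqrt2\,\kappa)\rceil$. In units with $L=1$ we then have $(e/2\tau)^{2\ell}\le T^{-2}$, so $n\varepsilon_1\to0$ for $n=Te^{-(\sqrt2+o(1))\sigma}$.

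\section{Covert Measurement-Based Quantum Computation}\label{Sect:MBQC}

The applications in this section were proposed in \cite{CQI}, conditionally on covert Bell pairs and a covert classical channel. Equation \eqref{network} removes both conditions, and it only remains to count remote gates. The different problem of hiding a computation from another user of the same processor is treated in \cite{ADB}.

\subsection{Teleportation-Based Quantum Computation}

A computation by gate teleportation \cite{GC,Zhou} that consumes $n_e$ Bell pairs and $n_c$ classical bits needs $n_e+n_c$ remote gates. Alternatively, since controlled-Z and single-qubit gates are universal, a distributed circuit can be run directly, with one slot for each controlled-Z gate between nodes. In either case \eqref{network} covers the whole computation. The time overhead per remote gate is constant, and the multipole order is logarithmic in the size of the circuit.

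\subsection{One-Way Quantum Computation}

A one-way computer \cite{RB} measures the qubits of a graph state adaptively. Preparing the state takes one slot for each edge between different nodes, and each feed-forward bit takes one more. This includes the three-dimensional cluster states used for fault tolerance \cite{RHG}. The Union Jack state \cite{MM} requires doubly controlled-Z gates. Each costs at most four slots: two controlled-NOT gates copy two of the qubits, in the computational basis, to the node of the third, and two more erase the copies after the gate has been applied locally.

The blind protocol of Broadbent, Fitzsimons, and Kashefi \cite{BFK} needs six slots per site of its brickwork graph.

\begin{algorithm}[H]
\floatname{algorithm}{Protocol}
\renewcommand{\thealgorithm}{}
\caption{Blind quantum computation over the multipole link}
\begin{enumerate}
\item Preparation.
\begin{enumerate}
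\item For each site $v$, Alice draws a uniformly random multiple $\theta_v$ of $\pi/4$ and teleports $(|0\rangle+e^{i\theta_v}|1\rangle)/\sqrt2$ to Bob (two slots).
\item Bob entangles the received qubits along the edges of the graph, inside his laboratory.
\end{enumerate}
\item Measurement, for each site $v$ in turn.
\begin{enumerate}
\item Alice adapts her intended angle to the earlier outcomes, and masks it by adding $\theta_v+\pi r_v$ for a random bit $r_v$. She sends the masked angle (three slots).
\item Bob measures the site at that angle and returns the outcome (one slot). Alice adds $r_v$ to it modulo $2$.
\end{enumerate}
\end{enumerate}
\end{algorithm}

For a graph with $N$ sites, the run is correct and covert up to the error \eqref{network} with $n=6N$. Suppose Bob uses the agreed coupling but otherwise acts arbitrarily. The joint view of Bob and Willie is then within the same distance of their view in the ideal protocol, so blindness is preserved to that accuracy.

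\section{Conclusion}\label{Sect:Concl}

A quantum network can operate covertly in empty space. Multipole couplings give entangling gates at a constant rate, with an error and a detectability that fall exponentially in the multipole order, and the same gates carry all classical messages. At bounded power, the optimal yield of commuting currents follows the law \eqref{law}, which is sublinear but exceeds $T^\alpha$ for every $\alpha<1$.

These are limits of principle. The coupling scales as $(L/2R)^\ell$, and its lower multipole moments must cancel accurately, so long links between small laboratories would be very demanding. Protection against probes during the run assumes a bound on their strength. Finally, the converse is proved only for commuting currents. It does not cover detectors coupled transversely to their energy gap, such as those of \cite{CQI}, or non-commuting control during the interaction. Whether these can improve on \eqref{law} at bounded power remains open.

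\end{document}
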